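\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\mn{\medskip\noindent}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}

\begin{document}
\title{Sharp asymptotics in a stochastic model for phylogenetic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Liggett--Schinazi model, types with random fitnesses are born at rate $\lambda$ per type, and each death removes the least fit type. The probability that the fittest types at times $\alpha t$ and $t$ coincide is known to tend to $\alpha$ if $\lambda\le1$ and to $0$ if $\lambda>1$. We find the next term for every $\lambda$. For $\lambda>1$ we obtain the exact asymptotics, which have a second phase transition, in $\alpha$. We also give one formula that is asymptotically exact uniformly in $\lambda$. It shows that influenza-like trees turn into HIV-like trees in the window $\lambda=1+c(\log t)/t$, where the limit is $\alpha e^{-c}$. Finally, we prove a conjecture of Cox and Schinazi on the model with random killing.
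\end{abstract}

\section{Introduction}

An influenza tree has few types at a time, and one of them stays on top for a long while. An HIV tree has many types, and the lead changes often. Liggett and Schinazi (2009) showed that one model produces both pictures, depending on the mutation rate. A tree is only observed for a finite time, however. How fast does each picture appear? How unlikely is a long-lived leader when the mutation rate is high? How far above the critical rate must we go before the picture changes? We answer these three questions.

The model is the following. The number of types $X(t)$ starts at $1$ and makes the transitions
\begin{align*}
n&\longrightarrow n+1\text{ at rate }n\lambda,\\
n&\longrightarrow n-1\text{ at rate }n\text{ if }n\geq 2.
\end{align*}
The types receive independent uniform fitnesses, and a death removes the type of lowest fitness. The fittest living type is called maximal. Let
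$$p(\alpha,t)=P(\text{the maximal types at times $\alpha t$ and $t$ coincide}).$$
The theorem of Liggett and Schinazi says that, for $\alpha\in(0,1)$, $p(\alpha,t)$ tends to $\alpha$ if $\lambda\le1$ and to $0$ if $\lambda>1$. Bartoszek and Krzemi\'nski (2014) corrected a step of the proof for $\lambda=1$. Cox and Schinazi (2013) showed that for $\lambda>1$ the age of the maximal type converges in law to an exponential variable of rate $\lambda-1$. These results concern a fixed $\lambda$, and they give no rate for $p(\alpha,t)$.

We need some constants. Put $\rho=\lambda-1$. For $\lambda>1$ let $\theta\in(0,1)$ be the solution of
\begin{equation}\label{theta}
\sum_{k\ge1}\frac{\theta\lambda^{-k}}{k-\theta}=1.
\end{equation}
It exists and is unique because the left side increases from $0$ to $\infty$. Set $\gamma=\theta\rho$ and
$$M=\sum_{k\ge1}\frac{k\lambda^{-k}}{(k-\theta)^2},\qquad
d=\frac{(1+\lambda)\theta-\lambda+2\theta M}{\lambda\theta M},\qquad
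K=\frac{\pi\,\Gamma(1-\theta)\,d^{\,\theta}}{M\sin\pi\theta}.$$

\begin{Theo}\label{T1}
Fix $\alpha\in(0,1)$ and $\lambda>0$, and let $t\to\infty$.

\noindent(a) If $\lambda<1$ then, with $L=-\log(1-\lambda)$,
$$p(\alpha,t)=\alpha+\frac{(1-\alpha)c_\lambda+o(1)}t,\qquad
c_\lambda=\frac{(1-\lambda)L}{\lambda^2}+\frac1{1-\lambda}\Big(\frac1L\sum_{k\ge1}\frac{\lambda^k}{k^2}-1\Big).$$
(b) If $\lambda=1$ then
$$p(\alpha,t)=\alpha-\frac{\log\log t}{2\log t}+O\Big(\frac1{\log t}\Big).$$
(c) If $\lambda>1$ then
$$p(\alpha,t)\sim\begin{cases}\alpha K(\gamma t)^\theta e^{-\gamma t}&\text{if }\alpha\le1-\theta,\\
e^{-(1-\alpha)\rho t}&\text{if }\alpha>1-\theta.\end{cases}$$
\end{Theo}

The two lines of (c) correspond to two ways of keeping the lead. If $\alpha>1-\theta$, the tree grows normally and an old type happens to beat all newcomers. If $\alpha\le1-\theta$, it is cheaper for the tree to stay thin until about time $t-\rho^{-1}\log t$. For $\lambda=2$ the threshold $1-\theta$ is about $0.375$.

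Part (c) is a special case of a formula that holds for all mutation rates at once. For $\lambda\le1$ set $\theta=\gamma=0$ and $K=1$.

\begin{Theo}\label{T2}
Let
$$Q(\alpha,t)=\alpha K(1+\gamma t)^\theta e^{-\gamma t}+(1-e^{-\gamma t})\,e^{-(1-\alpha)\rho t}.$$
For every $\delta\in(0,1)$, we have $p(\alpha,t)/Q(\alpha,t)\to1$ as $\min(t,\lambda t)\to\infty$, uniformly in $\lambda\in(0,\infty)$ and $\alpha\in[\delta,1]$.
\end{Theo}

The condition $\lambda t\to\infty$ is needed, since with probability $e^{-\lambda t}$ there is no birth by time $t$. Fixing $\lambda$ and $\alpha$ gives the theorem of Liggett and Schinazi. Fixing $\lambda>1$ and taking $\alpha=1-x/t$ gives that of Cox and Schinazi. We will see that $\theta\sim1/\log(1/\rho)$ and $K\to1$ as $\lambda\downarrow1$. So Theorem \ref{T2} also identifies the critical window: for $\alpha\in(0,1)$ and $c\ge0$,
$$p(\alpha,t)\to\alpha e^{-c}\qquad\text{if}\qquad\lambda=1+(c+o(1))\frac{\log t}t.$$

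Cox and Schinazi also introduced a variant in which, at each death, the victim is chosen uniformly with probability $r$ and is the least fit type otherwise. For $r>0$ they proved that the age of the maximal type converges in law if $\lambda<1$. They conjectured that it does not tend to infinity if $\lambda>1$. We find its limit law, including the case $\lambda=1$.

\begin{Theo}\label{T3}
In the model with random killing, let $0<r\le1$ and $\lambda\ge1$. The age of the maximal type at time $t$ converges in law to an exponential variable of rate $\lambda-1+r$.
\end{Theo}

\section{Proof of Theorems 1 and 2}

After some common notation we treat the three cases in turn, and then complete the proof of uniformity. Throughout, $s=\alpha t$, and $C$ is a constant that may change from line to line.

Let $B(t)$ be the number of types seen by time $t$, including the first. The best of these is still alive, and given the path of $X$ it is equally likely to be any of them. Hence, as in Liggett and Schinazi (2009),
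\begin{equation}\label{ratio}
p(\alpha,t)=E\,\frac{B(s)}{B(t)}.
\end{equation}

Add to $X$ a fictitious transition $1\to1$ at rate $1$, and cut time at these transitions. We call the pieces \emph{cycles}. They are independent copies of the linear birth and death process $Z$, with rates $\lambda$ and $1$ per individual and $Z(0)=1$, run until its extinction time $\tau\le\infty$. Let $Y(u)$ be the number of births of $Z$ by time $u$, and let $\sigma=Y(\tau)$. Write $(\tau_i,\sigma_i)$ for the values in the $i$th cycle, and put
$$T_k=\sum_{i\le k}\tau_i,\qquad S_k=1+\sum_{i\le k}\sigma_i,\qquad N(t)=\max\{k:T_k\le t\},\qquad U(t)=1+EN(t).$$
The renewal measure $U$ has a unit atom at $0$ and density $h(t)=P(X(t)=1)$. Since $X$ is stochastically monotone and starts from its lowest state, $h$ is nonincreasing.

We use the classical generating function of Kendall (1948). For $0<z<1$ and $0\le x\le1$, the function $\phi_x(u)=E[z^{Y(u)}x^{Z(u)}]$ solves $\phi'=\lambda z\phi^2-(1+\lambda)\phi+1$ with $\phi(0)=x$. Put
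$$\Delta=\sqrt{\rho^2+4\lambda(1-z)},\qquad x_\pm=\frac2{1+\lambda\mp\Delta},\qquad\omega=\frac{x_-}{x_+}.$$
Then $x_+-x_-=\Delta/(\lambda z)$, $(1-x_-)(x_+-1)=(1-z)/z$, and
$$\frac{\phi_x(u)-x_-}{x_+-\phi_x(u)}=e^{-\Delta u}\frac{x-x_-}{x_+-x}.$$
In particular $E[z^\sigma;\tau<\infty]=x_-$ and
\begin{equation}\label{gf}
\phi_1(u)-x_-\le(x_+-x_-)\frac{1-x_-}{x_+-1}e^{-\Delta u},\qquad
x_--\phi_0(u)=\frac{x_-(1-\omega)}{e^{\Delta u}-\omega}.
\end{equation}
Letting $z\uparrow1$, we find that $P(\tau>u\mid\tau<\infty)$ equals
\begin{equation}\label{tail}
\frac{1-\lambda}{e^{(1-\lambda)u}-\lambda}\quad(\lambda<1),\qquad\frac1{1+u}\quad(\lambda=1),\qquad\frac\rho{\lambda e^{\rho u}-1}\quad(\lambda>1).
\end{equation}
In every case this is at most $1/(1+u)$ and at most $e^{-|\rho|u}$.

We will also use the Burkholder--Rosenthal inequality (see Lenglart et al.\ (1980)). If $V$ is a martingale with $V(0)=0$, predictable variation $\langle V\rangle$ and jumps bounded by $b$, then
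\begin{equation}\label{ros}
E|V(t)|^k\le C_k\big(E\langle V\rangle_t^{k/2}+b^k\big),\qquad k\ge2.
\end{equation}

\subsection{Case $\lambda<1$}

The stationary law of $X$ is $\pi_n=\lambda^n/(nL)$. It dominates the law of $X(t)$, so every moment of $X(t)$ is bounded. Let $\kappa=\lambda\sum n\pi_n=\lambda^2/((1-\lambda)L)$. Since $\frac d{dt}EX(t)=(\lambda-1)EX(t)+h(t)$,
$$EB(t)=1+\lambda\int_0^tEX(v)\,dv=1+\frac\lambda{1-\lambda}\big(U(t)-EX(t)\big).$$
By (\ref{tail}), $E\tau=L/\lambda$ and $E\tau^2=\frac2{\lambda(1-\lambda)}\sum_k\lambda^k/k^2$. The renewal expansion $U(t)=t/E\tau+E\tau^2/(2(E\tau)^2)+o(1)$ (Feller (1971), XI.3) now gives
\begin{equation}\label{mean}
EB(t)=\kappa(t+c_\lambda)+o(1).
\end{equation}

We show that the fluctuations of $B$ do not contribute at order $1/t$. Define $g(1)=0$ and
$$g(n+1)-g(n)=\frac1{\lambda n\pi_n}\sum_{k>n}\pi_k(\lambda k-\kappa).$$
These increments are bounded, and the generator of $X$ maps $g$ to $\kappa-\lambda n$. So $V(t)=B(t)-1-\kappa t+g(X(t))$ is a martingale with bounded jumps, and $\langle V\rangle_t=\int_0^t\psi(X(v))dv$ with $0\le\psi(n)\le Cn$. Hence $EV(t)^2/t$ converges, and $EV(t)^4=O(t^2)$ by (\ref{ros}).

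Let $D=B(s)-\alpha B(t)$ and $G=B(t)-\kappa t$. By (\ref{ratio}),
$$p(\alpha,t)-\alpha=\frac{ED}{\kappa t}-\frac{E[DG]}{(\kappa t)^2}+E\Big[\frac D{B(t)}\,\frac{G^2}{(\kappa t)^2}\Big].$$
Here $E[DG]=EV(s)^2-\alpha EV(t)^2+O(\sqrt t)=o(t)$. Also $D/B(t)$ is bounded and tends to $0$ in probability, while $G^2/t$ is bounded in $L^2$. So the last two terms are $o(1/t)$. By (\ref{mean}), $ED\to(1-\alpha)\kappa c_\lambda$. This proves Theorem \ref{T1}(a).

\subsection{Case $\lambda=1$}

Let $t$ be large, $\ell=\log t$ and $n=t/\ell$. About $n$ cycles are completed by time $t$. A cycle much longer than $n$ is rare, but when there is one it is likely to contain the maximal type. Such cycles produce the correction.

\begin{Lemma}\label{crit}
Let $\lambda=1$.

\noindent(i) $h(t)=1/\ell+O(\ell^{-2})$ and $U(t)\le Cn$. Uniformly in $x\le t$, $U(x)=x/\ell+O(n/\ell)$.

\noindent(ii) $E[Y(v)^{1/8}\mid\tau>v]\le(1+v)^{1/4}$ and $E[(1+Y(v))^{-1/8}\mid\tau>v]\le C(1+v)^{-1/4}$ for $v\ge0$.

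\noindent(iii) $E(B(t)/n^2)^{1/4}+E(n^2/B(t/2))^{1/4}\le C$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{crit}]
Decomposing at the last renewal gives $\int_{[0,t]}U(dx)/(1+t-x)=1$. As $h$ is nonincreasing, $h(t)\log(1+t)\le1$, and so $U(t)\le Cn$. The same identity at time $2t$ gives $1\le U(t)/(1+t)+h(t)\log(1+t)$. This proves the estimate for $h$, and integration gives the one for $U(x)$.

For $x\ge1$ take $z=1-1/(4x)$. Then $z^x\ge3/4$, $\Delta=x^{-1/2}$ and $\Delta/3\le1-x_-\le\Delta/2\le x_+-1$. By (\ref{gf}),
\begin{equation}\label{critgf}
E[z^{Y(v)};\tau>v]=\phi_1(v)-\phi_0(v)\le\min\Big(1,\frac{3\Delta}{e^{\Delta v}-1}\Big).
\end{equation}
Hence $P(Y(v)\le x\mid\tau>v)\le C\sqrt x/v$ for $v\ge1$, which gives the second bound in (ii). The first follows from $EY(v)=v$ and Jensen's inequality.

By Wald's identity,
$$P(B(t)-1\ge x)\le U(t)E\min(1,\sigma/x)\le Cn(1-Ez^\sigma)\le Cn/\sqrt x.$$
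Summing over cycles and using (\ref{critgf}),
$$\frac t2Ez^{B(t/2)-1}\le\int_0^\infty Ez^{B(v)-1}dv=\frac1{1-x_-}\int_0^\infty E[z^{Y(v)};\tau>v]\,dv\le C\sqrt x\log(2+x).$$
So $P(B(t/2)\le x)\le C\sqrt x/n$ for $x\le n^2$. These two tail bounds give (iii).
\end{proof}

Write $N=N(t)$ and $R=t-T_N$. Let $J$ be the index of the cycle in which the maximal type at time $t$ was born, with $J=0$ for the initial type. Let $H=\{1\le J\le N\}$. On $H$, let $\zeta$ be the time from the start of cycle $J$ to that birth. We have
\begin{equation}\label{small}
P(J=0)=E\frac1{B(t)}=O(n^{-1/2}),\qquad ER=\int_{[0,t]}\frac{t-x}{1+t-x}U(dx)\le Cn.
\end{equation}
By the renewal property, the number of renewals in an interval of length $v$ has second moment at most $2U(v)^2$.

\mn\emph{Step 1: the unfinished cycle.} We show that
\begin{equation}\label{last}
P(J=N+1)=\frac{\log\ell}\ell+O(1/\ell).
\end{equation}
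Let $\chi(b)=(b/n^2)^{1/8}+(n^2/b)^{1/8}$. Given $R=v$ and $S_N=b$, the event $J=N+1$ has probability $E[Y(v)/(b+Y(v))\mid\tau>v]$. By Lemma \ref{crit}(ii), this differs from $1_{\{v>n\}}$ by at most
$$C\chi(b)\min\Big(\frac{1+v}n,\frac n{1+v}\Big)^{1/4}.$$
If $T_j\in[t/2,t]$ then $\chi(S_j)\le(B(t)/n^2)^{1/8}+(n^2/B(t/2))^{1/8}$, and the right side is bounded in $L^2$. So for $v\ge1$ the Cauchy--Schwarz inequality gives
\begin{align*}
E[\chi(S_N);\,v\le1+R<2v,\ R\le t/2]
&=E\sum_j\frac{\chi(S_j)}{1+t-T_j}1_{\{v\le1+t-T_j<2v,\ T_j\ge t/2\}}\\
&\le\frac{CU(v)}v\le\frac C{\log(1+v)}.
\end{align*}
Multiply by $\min(v/n,n/v)^{1/4}$ and sum over $v=1,2,4,\dots$. The sum is $O(1/\ell)$. Also $P(R>t/2)=O(1/\ell)$ by (\ref{small}). Thus $P(J=N+1)$ is within $O(1/\ell)$ of
$$P(n<R\le t/2)=\int_n^{t/2}\frac{h(t-v)}{1+v}dv=\frac{\log\ell}\ell+O(1/\ell).$$

\mn\emph{Step 2: the long completed cycles.} For $f\ge0$ we have
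$$E\sum_{i\le N}f(\tau_i)=\int_0^t\frac{f(v)U(t-v)}{(1+v)^2}dv.$$
Lemma \ref{crit}(i) therefore gives
\begin{equation}\label{sums}
E\sum_{i\le N}\tau_i^2\le Cnt,\quad E\sum_{i\le N}\tau_i^21_{\{\tau_i\le n\}}\le Cn^2,\quad E\sum_{i\le N}\tau_i1_{\{\tau_i>n\}}=n\log\ell+O(n).
\end{equation}
Deleting the $i$th cycle leaves a copy $(N',B')$ of $(N,B)$ that is independent of $(\tau_i,\sigma_i)$. If $i\le N$ then $i\le N'(t)+1$ and $B(t)-\sigma_i\le B'(t)$. In that case the conditional probability of $J\ne i$, given the cycles, is $(B(t)-\sigma_i)/B(t)\le(B'(t)/(1+\sigma_i))^{1/8}$. Hence
$$E\sum_{i\le N,\,i\ne J}\tau_i1_{\{\tau_i>n\}}\le E\big[(N+1)B(t)^{1/8}\big]\,E\big[\tau(1+\sigma)^{-1/8};\tau>n\big]\le Cn^{5/4}n^{-1/4}.$$
For the first factor we used Cauchy--Schwarz. For the second we split $(n,\infty)$ into intervals $(v,2v]$ and used $\sigma\ge Y(v)$ and Lemma \ref{crit}(ii). Together with (\ref{sums}), this gives
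\begin{equation}\label{long}
E[\tau_J;H]=n\log\ell+O(n),\qquad E\Sigma\le Cn,\quad\text{where }\Sigma=\Big(\sum_{i\le N,\,i\ne J}\tau_i^2\Big)^{1/2}.
\end{equation}

\mn\emph{Step 3: the position inside the cycle.} As a function of its holding times, a path of $Z$ on $[0,\tau)$ has density $\exp(-2\int Z)$ times the product of its jump rates. The path goes from $1$ to $1$, so it crosses each edge equally often in both directions. Its law is therefore invariant under time reversal.

Let $b_j$ and $d_j$, $j\le\sigma$, be the birth and death times in $(0,\tau)$. By reversal, $\sum(\tau-b_j)$ and $\sum d_j$ have the same law given $(\tau,\sigma)$. So $\sum(\tau-2b_j)$ has the same conditional mean as $\sum(d_j-b_j)=\int_0^\tau(Z-1)$. Applying this to each completed cycle,
\begin{equation}\label{mid}
|E[\tau_J-2\zeta;H]|\le E\Big[\frac1{B(t)}\int_0^tX(v)dv\Big]\le C.
\end{equation}
For the last bound, write $B(t)-1$ as a rate $1$ Poisson process evaluated at $\int_0^tX$. If $\Gamma_k$ are its arrival times, the ratio is at most $\sup_k\Gamma_k/k$, which is integrable by Doob's inequality for reversed martingales.

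\mn\emph{Step 4: the position of the cycle.} Condition on the initial fitness, the unfinished cycle and the unordered collection of completed cycles, all with their fitnesses, and suppose that $H$ holds. The completed cycles are in uniform random order. Generate this order with independent uniform labels $\eta_i$. With $D=t-R-\tau_J$, the maximal type is born at time
$$\zeta+\sum_{i\ne J}\tau_i1_{\{\eta_i\le\eta_J\}},$$
which differs from $\zeta+D\eta_J$ by at most $\Lambda=\sup_x|\sum_{i\ne J}\tau_i(1_{\{\eta_i\le x\}}-x)|$. The process $(1_{\{\eta_i\le x\}}-x)/(1-x)$ is a martingale in $x$. Doob's inequality on $[0,1/2]$ and symmetry show that the conditional mean of $\Lambda$ is at most $C\Sigma$. Moreover $\Lambda$ is independent of $\eta_J$.

If $R+\tau_J\le\frac12\min(\alpha,1-\alpha)t$, the conditional probability of a birth by time $s$ is therefore
$$\frac{s-\zeta}D+O\Big(\frac\Sigma t\Big)=\alpha+\frac{\alpha\tau_J-\zeta}t+O\Big(\frac{\Sigma+R}t+\frac{\tau_J^2}{t^2}\Big).$$
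Otherwise $R/t+\tau_J^2/t^2$ is bounded below, so the right side is still valid. The event $H^c$ contributes at most $P(J=0)+P(R\ge t-s)=O(1/\ell)$ to $p(\alpha,t)$. Taking expectations and using (\ref{small})--(\ref{mid}),
$$p(\alpha,t)=\alpha\Big(1-\frac{\log\ell}\ell\Big)+\Big(\alpha-\frac12\Big)\frac{\log\ell}\ell+O(1/\ell).$$
This proves Theorem \ref{T1}(b).

\subsection{Case $\lambda>1$}

A cycle is now infinite with probability $q=\rho/\lambda$. Let $\nu$ be the number of finite cycles, $T=T_\nu$ the start of the infinite one, and $A=q^2S_\nu$. The infinite cycle is independent of the finite ones and has law $P^*=P(\cdot\mid\tau=\infty)$. For this cycle put $y(u)=q^2Y(u)$, with $y(u)=0$ for $u\le0$. Thus
$$q^2B(t)=q^2B(t\wedge T)+y(t-T).$$
We begin with the infinite cycle. The constants in the next lemma do not depend on $\lambda$.

\begin{Lemma}\label{inf}
Under $P^*$ there is a mean $1$ exponential variable $\xi$ such that, for all real $u$, $k\ge2$, $a>0$ and $\beta\in(0,1)$,
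\begin{gather}
\|y(u)-\xi e^{\rho u}\|_k\le C_ke^{\rho u/2},\label{Lk}\\
E^*\frac a{a+y(u)}\le C_\beta(1+a)^\beta e^{-\beta\rho u}.\label{harm}
\end{gather}
If moreover $u,w\ge0$ and $\beta\ge3/4$, then
\begin{equation}\label{quot}
\Big|E^*\frac{a+y(u)}{a+y(u+w)}-e^{-\rho w}\Big|\le C_\beta(1+a)^\beta e^{-\beta\rho w-\rho u/4}.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{inf}]
We may assume $u\ge0$. Given $\tau>v$, $Z(v)$ is geometric with mean $e^{\rho v}/P(\tau>v)$ (Athreya and Ney (1972), III.5), and $P(\tau>v)\downarrow q$. Hence $EZ(v)^j\le C_jq(e^{\rho v}/q)^j$ for $j\ge1$. Also, if $W=\lim e^{-\rho v}Z(v)$, then $\xi=qW$ is exponential with mean $1$ under $P^*$.

Under $P$, the martingale increments $W-e^{-\rho u}Z(u)$ and $Y(u)-\lambda\int_0^uZ$ have predictable variations $(1+\lambda)\int_u^\infty e^{-2\rho v}Z(v)dv$ and $\lambda\int_0^uZ$. Their jumps are at most $e^{-\rho u}$ and $1$. By (\ref{ros}) and Minkowski's inequality, their $k$th absolute moments are at most $C_kq(e^{-\rho u/2}/q)^k$ and $C_kq(e^{\rho u/2}/q)^k$. Conditioning on survival costs a factor $1/q$. So, under $P^*$,
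$$\|Z(u)-We^{\rho u}\|_k+\Big\|Y(u)-\lambda\int_0^uZ\Big\|_k\le C_ke^{\rho u/2}/q.$$
Since $\lambda\int_0^uWe^{\rho v}dv=\xi(e^{\rho u}-1)/q^2$, integration gives (\ref{Lk}).

Next, for $x\ge0$ take $z=1-q^2/(2+2x)$. Then $\rho\le\Delta\le2\rho$, $x_-\le1/\lambda$ and $1-x_-\le x_+-x_-\le4q$. By (\ref{gf}),
$$E[z^{Y(u)};\tau=\infty]=\phi_1(u)-\phi_{1/\lambda}(u)\le\phi_1(u)-x_-\le\frac{(4q)^3}{1-z}e^{-\rho u}.$$
As $z^{Y(u)}\ge1/2$ when $y(u)\le x$, we get
\begin{equation}\label{lower}
P^*(y(u)\le x)\le C(1+x)e^{-\rho u}.
\end{equation}
A probability is at most its own $\beta$th power, so (\ref{harm}) follows from
$$E^*\frac a{a+y(u)}=\int_0^\infty\frac{P^*(y(u)\le ax)}{(1+x)^2}dx.$$
Integrating (\ref{lower}) also gives $\|(1+y(u))^{-1}\|_{1/\beta}\le C_\beta e^{-\beta\rho u}$.

Finally let $D=y(u)-e^{-\rho w}y(u+w)$. Since $|D|\le y(u+w)$,
$$\Big|\frac{a+y(u)}{a+y(u+w)}-e^{-\rho w}\Big|\le\frac a{a+y(u+w)}+\frac{1+|D|}{1+y(u+w)}.$$
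By (\ref{Lk}), $\|D\|_{1/(1-\beta)}\le C_\beta e^{\rho u/2}$. H\"older's inequality bounds the mean of the last term by $C_\beta e^{\rho u/2-\beta\rho(u+w)}$. With (\ref{harm}) this gives (\ref{quot}).
\end{proof}

From now on $\alpha\in[\delta,1]$, $w=t-s$ and $\beta=1-\delta/8$. Define
$$I(\alpha)=E\frac{B(\alpha t\wedge T)}{B(t)},\qquad
\mathcal E=e^{-\beta\rho w}E\big[(1+A)^\beta e^{-\rho(s-T)/4};T\le s\big].$$
On $\{T>s\}$ the integrands of $I(\alpha)$ and (\ref{ratio}) agree. On $\{T\le s\}$ we apply (\ref{harm}) to the first and (\ref{quot}) to the second. Uniformly in $\lambda>1$, this gives
\begin{equation}\label{split}
p(\alpha,t)=I(\alpha)+e^{-\rho w}P(T\le s)+O(\mathcal E).
\end{equation}
By (\ref{harm}) we also have, for any $b\in(0,1)$,
\begin{equation}\label{dom}
E\Big[\frac{B(s\wedge T)}{B(t)}\,\Big|\,A,T\Big]\le C_b(1+A)^be^{-b\rho(t-T)}.
\end{equation}

We turn to the finite cycles, and use the usual tilting of a terminating renewal process (Feller (1971), XI.6). Differentiating $\phi_0$ in (\ref{gf}) gives $E[z^\sigma;\tau\in dv]=(1-\omega)^2\sum_kk\omega^{k-1}e^{-k\Delta v}dv$. Hence
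$$\Phi(z):=E[z^\sigma e^{\gamma\tau};\tau<\infty]=(1-\omega)^2\sum_{k\ge1}\frac{k\omega^{k-1}}{k\Delta-\gamma}.$$
At $z=1$ we have $\Delta=\rho$ and $\omega=1/\lambda$, and (\ref{theta}) says exactly that $\Phi(1)=1$. Under $\hat P$, let the cycles be i.i.d.\ with law $e^{\gamma\tau}1_{\{\tau<\infty\}}dP$. For every nonnegative functional $\Psi$,
\begin{equation}\label{tilt}
E[e^{\gamma T}\Psi(\text{cycles }1,\dots,\nu)]=q\sum_{k\ge0}\hat E\,\Psi(\text{cycles }1,\dots,k).
\end{equation}
The density above gives
$$m:=\hat E\tau=\frac M\lambda,\qquad\hat E\tau^2=\frac2{\lambda\rho}\sum_{k\ge1}\frac{k\lambda^{-k}}{(k-\theta)^3}.$$
At $z=1$ we have $\Delta'=-2\lambda/\rho$, $\omega'/\omega=(1+\lambda)/\rho$, $\partial_\Delta\Phi=-(1+\gamma m)/\rho$ and $\omega\partial_\omega\Phi=\theta-\lambda/\rho$. Therefore
$$\mu:=\hat E\sigma=\frac{(1+\lambda)\theta-\lambda+2\theta M}\rho,\qquad\text{and so}\qquad\frac{q^2\mu}m=d\gamma.$$
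In particular $d>0$. Comparing the series with $\sum_k\lambda^{-k}/k=\log(1/q)$ gives
$$\theta\log(1/q)\le1\le\theta M\le\frac{\theta\log(1/q)}{(1-\theta)^2}.$$
So as $\lambda\downarrow1$,
\begin{equation}\label{near}
\theta\sim1/\log(1/\rho),\qquad\theta M\to1,\qquad d\to1,\qquad K\to1.
\end{equation}

For the rest of this subsection $\lambda$ may vary in a bounded interval $(1,\bar\lambda]$, and constants may depend on $\bar\lambda$. By (\ref{near}) and continuity, $\theta$ stays away from $1$, $m$ stays away from $0$, and $\theta M$, $d$, $K$ and $\rho\mu$ stay away from $0$ and $\infty$. Also $\hat E\tau^2\le C/\rho$.

\begin{Lemma}\label{fin}
Let $1<\lambda\le\bar\lambda$.

\noindent(i) For an interval $F\subset[0,t]$ of length $|F|$,
$$E[e^{\gamma T};T\in F]\le C(1+\gamma|F|),\qquad E[Ae^{\gamma T};T\in F]\le C(1+\gamma|F|)(1+\gamma t).$$
(ii) As $\gamma v\to\infty$, the density of $T$ at $v$ is $(1+o(1))(\rho/M)e^{-\gamma v}$.

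\noindent(iii) Fix $x\in(0,1]$. As $\gamma v\to\infty$, conditionally on $T=v$, $q^2B(xv)/(d\gamma v)\to x$ in probability.

\noindent The limits in (ii) and (iii) are uniform in $\lambda$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{fin}]
Let $\hat U$ be the renewal function under $\hat P$, including the atom at $0$. The inequality of Lorden (1970) states that
\begin{equation}\label{lorden}
\hat U(v)\le v/m+\hat E\tau^2/m^2.
\end{equation}
Since $q/m=\gamma/(\theta M)$, it gives $q\hat U(v)\le C(1+\gamma v)$. We have $\sum_k\hat P(T_k\in F)\le\hat U(|F|)$ and
$$\sum_k\hat E[S_k-1;T_k\in F]=\sum_{j\ge1}\hat E\big[\sigma_j\,\#\{k\ge j:T_k\in F\}\big]\le\mu\hat U(t)\hat U(|F|).$$
As $q\mu\le C$, (i) follows from (\ref{tilt}).

The density of $T$ on $(0,\infty)$ is $qh(v)$, and that of $\hat U$ is $\hat h(v)=e^{\gamma v}h(v)$. The return probability $h$ of a birth and death chain is the Laplace transform of a probability measure on $[0,\infty)$ (Karlin and McGregor (1957)). If this measure charged $[0,\gamma)$, then $\hat h$ would grow exponentially, contrary to (\ref{lorden}). So $\hat h$ is nonincreasing. Its limit is $1/m$ by the elementary renewal theorem. Thus
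$$1\le m\hat h(v)\le m\hat U(v)/v\le1+C/(\gamma v),$$
which proves (ii).

For (iii) we first check that $\hat E\sigma^2\le C\rho^{-3}$. Differentiating $x_-$ at $z=1$ gives $E[\sigma^j;\tau<\infty]\le C_j\rho^{1-2j}$ for integers $j\ge1$. This handles $\{\tau\le1/\rho\}$. Choose an integer $k$ so large that its conjugate exponent $k'$ satisfies $k'\sup\theta<1$. By (\ref{tail}), $E[e^{k'\gamma\tau};1/\rho<\tau<\infty]\le C\rho$. H\"older's inequality then bounds the remaining part by $C(\rho^{1-4k})^{1/k}\rho^{1/k'}=C\rho^{-3}$.

Let $x<1$ and $j=\lfloor xv/m\rfloor$. Then $j\to\infty$, and under $\hat P$ both $T_j/v$ and $q^2S_j/(d\gamma v)$ have mean $x+o(1)$ and variance $O(1/(\gamma v))$. If an event $G\subset\{T_j<v\}$ depends only on the first $j$ cycles, then (\ref{tilt}) and the monotonicity of $\hat h$ give
$$P(G\mid T=v)=\frac{\hat E[\hat h(v-T_j);G]}{\hat h(v)}\ge\hat P(G).$$
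So both ratios tend to $x$ in probability given $T=v$ as well. Since $B$ is monotone, (iii) follows for $x<1$, and so does the lower bound for $x=1$.

Given $T=v$, we may reverse the order of the finite cycles without changing their law. Hence the same two limits hold for the last $j$ of them. If $x>1/2$, the first $j$ and the last $j$ cycles cover $[0,v]$ with probability tending to $1$. Letting $x\downarrow1/2$ gives the upper bound for $x=1$.
\end{proof}

We can now prove Theorem \ref{T2} when $1<\lambda\le\bar\lambda$ and $\gamma t\to\infty$. By Lemma \ref{fin}(ii), $P(T\le s)\to1$. By Lemma \ref{fin}(i), and because $\gamma\le\rho$ and $s/4\ge(1-\beta)t+\delta t/8$,
$$\mathcal E\le C(\gamma t)^2e^{-\beta\rho w-\gamma s/4}\le C(\gamma t)^2e^{-\delta\gamma t/8}(e^{-\rho w})^\beta(e^{-\gamma t})^{1-\beta}=o(e^{-\rho w}+e^{-\gamma t}).$$
In view of (\ref{split}), it remains to show that
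\begin{equation}\label{main}
I(\alpha)\sim\alpha K(\gamma t)^\theta e^{-\gamma t}.
\end{equation}
Since $I$ is monotone, it is enough to do so for fixed $\alpha$.

Put $a_0=d\gamma t$ and $v_0=t-\rho^{-1}\log a_0$. Then $a_0\to\infty$, $v_0/t\to1$ and $e^{-\gamma v_0}=a_0^\theta e^{-\gamma t}$. Fix $b$ with $\sup\theta<b<1$ and an integer $j_0\ge1$. We split $I(\alpha)$ according to whether $T\le v_1:=v_0-j_0/\rho$.

For $T\le v_1$ use (\ref{dom}) and $(1+A)^b\le a_0^b(2+A/a_0)$. Apply Lemma \ref{fin}(i) on each interval $(v_0-(j+1)/\rho,\,v_0-j/\rho]\cap[0,t]$, $j\ge j_0$. The contribution to $I(\alpha)$ is at most
\begin{equation}\label{left}
Ce^{-\gamma v_0}\sum_{j\ge j_0}e^{-(b-\theta)j}.
\end{equation}

By Lemma \ref{fin}(ii), the event $\{T>v_1\}$ has probability $O(e^{-\gamma v_0})$ for fixed $j_0$, and conditionally on it $T/t\to1$ in probability. Under this conditioning, Lemma \ref{fin}(iii) gives
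$$q^2B(s\wedge T)/a_0\to\alpha,\qquad q^2B(t\wedge T)/a_0\to1$$
in probability. By (\ref{Lk}), $y(t-T)/a_0-\xi e^{\rho(v_0-T)}$ has conditional $L^2$ norm at most $C(e^{j_0}/a_0)^{1/2}$. So the bounded variable
$$\frac{B(s\wedge T)}{B(t)}-\frac\alpha{1+\xi e^{\rho(v_0-T)}}$$
tends to $0$ in conditional probability. Using Lemma \ref{fin}(ii) and substituting $x=\rho(v_0-T)$, the contribution of $\{T>v_1\}$ to $I(\alpha)$ is
$$e^{-\gamma v_0}\Big(\frac\alpha M\int_{-\infty}^{j_0}E\frac{e^{\theta x}}{1+\xi e^x}\,dx+o(1)\Big).$$
The integral over the whole line equals $E[\xi^{-\theta}]\,\pi/\sin\pi\theta=\pi\Gamma(1-\theta)/\sin\pi\theta$. Its part over $(j_0,\infty)$ is at most $Ce^{-(b-\theta)j_0}$. Letting $j_0\to\infty$ here and in (\ref{left}) proves (\ref{main}).

For fixed $\lambda>1$ and $\alpha$, the first term of $Q$ dominates if $\gamma\le(1-\alpha)\rho$, and the second dominates otherwise. This proves Theorem \ref{T1}(c).

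\subsection{The remaining cases of Theorem 2}

It suffices to prove $p/Q\to1$ along a subsequence of any sequence $(\lambda,\alpha,t)$ with $\min(t,\lambda t)\to\infty$. We may assume that $\alpha\to\alpha_0\in[\delta,1]$, and that $\lambda$ and $\gamma t$ converge in $[0,\infty]$. For $\lambda>1$, the left side of (\ref{theta}) lies between $\theta/(\lambda(1-\theta))$ and $\theta/(\rho(1-\theta))$, so
\begin{equation}\label{big}
\lambda\le\frac1{1-\theta}\le\lambda+1.
\end{equation}
In particular $\gamma\to\infty$ as $\lambda\to\infty$. After Section 2.3, three cases are left: $\lambda\le1$; $\lambda\downarrow1$ with $\gamma t\to c<\infty$; and $\lambda\to\infty$.

The first two rest on the next lemma. It adapts the truncation and exchangeability arguments that Liggett and Schinazi use for $\lambda=1$.

\begin{Lemma}\label{rec}
Suppose $\lambda\to\lambda_0\in[0,1]$. Build $\tilde T_k$, $\tilde S_k$ and $\tilde B$ from i.i.d.\ cycles conditioned to be finite. Let $m_t=E\min(\tilde T_1,t)$ and $n=t/m_t$. Then $\tilde T_{\lfloor xn\rfloor}/t\to x$ in probability for each $x>0$, and $E[\tilde B(s)/\tilde B(t)]\to\alpha_0$.
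\end{Lemma}

\begin{proof}[Proof of Lemma \ref{rec}]
We use (\ref{tail}). If $\lambda_0<1$, then $E\tilde T_1^2$ is bounded and $m_t$ stays away from $0$ and $\infty$. If $\lambda_0=1$, then $m_t\to\infty$ by Fatou's lemma, $m_t\le\log(1+t)$, and $E\min(\tilde T_1,t)^2\le2t$. In both cases $\lambda n\to\infty$ and
$$nP(\tilde T_1>t)\le nt^{-2}E\min(\tilde T_1,t)^2\to0.$$
The first claim follows by truncating at $t$ and using Chebyshev's inequality.

By exchangeability, $E[\tilde S_k/\tilde S_l]=k/l+(1-k/l)E[1/\tilde S_l]$ for $k\le l$. The last expectation tends to $0$ if $\lambda l\to\infty$, since a finite cycle has a birth with probability $\min(\lambda,1)/(1+\lambda)$. For small $\epsilon>0$, with probability tending to $1$,
$$\frac{\tilde S_{\lfloor(\alpha_0-\epsilon)n\rfloor}}{\tilde S_{\lfloor(1+\epsilon)n\rfloor}}\le\frac{\tilde B(s)}{\tilde B(t)}\le\min\Big(1,\frac{\tilde S_{\lfloor(\alpha_0+\epsilon)n\rfloor}}{\tilde S_{\lfloor(1-\epsilon)n\rfloor}}\Big).$$
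Take expectations and let $\epsilon\to0$.
\end{proof}

If $\lambda\le1$ then $\tilde B=B$ and $Q=\alpha$, so Lemma \ref{rec} settles the first case.

Suppose that $\lambda\downarrow1$ and $\gamma t\to c<\infty$. By (\ref{tail}), $m_t=\log((\lambda-e^{-\rho t})/\rho)$. When $\rho t\ge1$, (\ref{near}) gives $n\rho\sim\gamma t$. When $\rho t\le1$, both $n\rho$ and $\gamma t$ tend to $0$. So $n\rho\to c$.

We may take $B=\tilde B$ up to time $T=\tilde T_\nu$, where $\nu$ is independent of the conditioned cycles and $P(\nu\ge k)=\lambda^{-k}$. By Lemma \ref{rec}, $P(T>xt)\to e^{-cx}$ for $x>0$, and $\{T>t\}$ differs from $\{\nu>n\}$ by an event of vanishing probability. Therefore
$$E[B(s)/B(t);T>t]\to\alpha_0e^{-c}.$$
If $c=0$, then $p$ and $Q$ both tend to $\alpha_0$. If $c>0$, then $\rho t\to\infty$ and $T/t$ has a continuous limit law. Moreover $EA=q^2(1+\rho^{-2})\le2$, since $E\nu=E[\sigma\mid\tau<\infty]=1/\rho$. H\"older's inequality shows that $\mathcal E\to0$. With (\ref{dom}), it also shows that $\{T\le t\}$ contributes $o(1)$ to $I(\alpha)$. By (\ref{split}),
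$$p(\alpha,t)=\alpha_0e^{-c}+(1-e^{-c\alpha_0})e^{-\rho w}+o(1).$$
Either $\alpha_0=1$ or $e^{-\rho w}\to0$. By (\ref{near}), the right side is therefore $Q+o(1)$, and $Q$ stays away from $0$. This settles the second case.

Finally let $\lambda\to\infty$. Given $\tau<\infty$, $Z$ has birth rate $1$ and death rate $\lambda$, so the moments of $\sigma$ stay bounded. By (\ref{tail}) and H\"older's inequality, $E[(1+\sigma)e^{\beta\rho\tau};\tau<\infty]\le C/\lambda$. Since $1+A\le2\prod_{i\le\nu}(1+\sigma_i)$, summing over $\nu$ gives $E[(1+A)e^{\beta\rho T}]\le C$ for large $\lambda$. Hence $P(T\le s)\to1$,
$$I(\alpha)\le Ce^{-\beta\rho t}\quad\text{by (\ref{dom})},\qquad\mathcal E\le Ce^{-\beta\rho w-\rho s/4}.$$
Both bounds are $o(e^{-\rho w})$, so $p\sim e^{-\rho w}$ by (\ref{split}). By (\ref{big}) we have $\gamma\ge\rho-1$, $M\ge\lambda$ and $K\le C\lambda$. So $Q\sim e^{-\rho w}$ as well. The proof of Theorem \ref{T2} is complete.

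\section{Proof of Theorem 3}

We construct the model with random killing as follows. Each type has a rate $r$ Poisson clock, and is killed when the clock rings unless it is the only type. In addition, the least fit type is killed at rate $(1-r)X$ when $X\ge2$. The law of $X$ does not depend on $r$.

Let $t_0=\sqrt t$ if $\lambda>1$, and $t_0=t-(\log t)^2$ if $\lambda=1$. For $\lambda>1$, $X(t_0)\to\infty$ by transience. For $\lambda=1$, reversibility and monotonicity give
$$P(X(t_0)=k)=\frac1kP(X(t_0)=1\mid X(0)=k)\le\frac{h(t_0)}k,$$
so $P(X(t_0)\le(\log t)^3)\to0$ by Lemma \ref{crit}(i).

Put $x(v)=X(t_0)e^{\rho(v-t_0)}$. After $t_0$, and until it hits $1$, $X$ agrees with a linear birth and death process. That process divided by $x(v)$ is a martingale. Its conditional variance at time $t$ is at most $C/X(t_0)$ if $\lambda>1$, and equals $2(t-t_0)/X(t_0)$ if $\lambda=1$. By Doob's inequality,
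\begin{equation}\label{lln}
\sup_{t_0\le v\le t}|X(v)/x(v)-1|\to0\quad\text{in probability.}
\end{equation}
In particular, with probability tending to $1$, $X\ge2$ on $[t_0,t]$, so every ring of a living type's clock in this interval kills it. Also $EX(t_0)\le e^{\lambda t_0}$, and $EX(t_0)\le1+t_0$ if $\lambda=1$. Thus $EX(t_0)\,e^{-r(t-t_0)}\to0$. For each fixed $L$, with probability tending to $1$, no type born by time $t_0$ is alive at time $t-L$.

Generate the births after $t_0$ from an independent Poisson process of points $(v,u)$ with intensity $\lambda\,dv\,du$, $u>0$. A point gives a birth at time $v$ if $u\le X(v-)$. Mark each point with its fitness $f$ and its clock, started at $v$. Call $a=t-v$ its age and $y=x(t)(1-f)$ its deficit. Given the past at $t_0$, consider the points with $u\le cx(v)$ whose clocks have not rung by time $t$. Their pairs $(a,y)$ form a Poisson process with intensity
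$$c\lambda e^{-(\rho+r)a}\,da\,dy\qquad\text{on }(0,t-t_0)\times(0,x(t)).$$
Its point of least deficit has a tight deficit, and an age that converges in law to an exponential of rate $\rho+r$. This point is the same for $c=1-\epsilon$ and $c=1+\epsilon$ with probability tending to $(1-\epsilon)/(1+\epsilon)$. By (\ref{lln}), the actual births lie between these two sets of points with probability tending to $1$. Letting $\epsilon\to0$, the same conclusions hold for the fittest type born after $t_0$ whose clock has not rung by time $t$.

With probability tending to $1$, no living type at time $t$ is fitter than this one. It remains to show that it has not been killed as the least fit. Suppose that its age and deficit are at most $L$, and that it is killed in this way at time $v\in[t-L,t]$. Then all the $X(v-)$ types present have deficit at most $L$. Outside an event of vanishing probability, they all come from points under the graph of $2x(\cdot)$ whose clocks have not rung before $t-L$. The expected number of such points with deficit at most $L$ is bounded by
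$$2\lambda L\int_0^\infty e^{-r(a-L)}da<\infty.$$
But $\min_{[t-L,t]}X\to\infty$ in probability. So this event has vanishing probability. Letting $L\to\infty$ completes the proof.

\bigskip
\begin{center}
{\bf{\Large References}}
\end{center}

\mn K. B. Athreya and P. E. Ney (1972) Branching Processes. Springer.

\mn K. Bartoszek and M. Krzemi\'nski (2014) Critical case stochastic phylogenetic tree model via the Laplace transform. Demonstratio Mathematica 47, 474--481.

\mn J. T. Cox and R. B. Schinazi (2013) A stochastic model for the evolution of the influenza virus. arXiv:1302.2362.

\mn W. Feller (1971) An Introduction to Probability Theory and its Applications, Volume 2 (second edition). Wiley.

\mn S. Karlin and J. L. McGregor (1957) The differential equations of birth-and-death processes, and the Stieltjes moment problem. Transactions of the American Mathematical Society 85, 489--546.

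\mn D. G. Kendall (1948) On the generalized ``birth-and-death'' process. Annals of Mathematical Statistics 19, 1--15.

\mn E. Lenglart, D. L\'epingle and M. Pratelli (1980) Pr\'esentation unifi\'ee de certaines in\'egalit\'es de la th\'eorie des martingales. S\'eminaire de Probabilit\'es XIV, 26--48.

\mn T. M. Liggett and R. B. Schinazi (2009) A stochastic model for phylogenetic trees. Journal of Applied Probability 46, 601--607. arXiv:0905.2349.

\mn G. Lorden (1970) On excess over the boundary. Annals of Mathematical Statistics 41, 520--527.
\end{document}
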